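\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\pmd}{pmd}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}

\title[Short proofs for LSS rings]{Short proofs of strong $F$-regularity and factoriality for Lov\'asz--Saks--Schrijver rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lov\'asz--Saks--Schrijver ring $R_G(d)$ of a graph $G$ describes the assignments of $d$-dimensional vectors to the vertices in which adjacent vertices receive orthogonal vectors. Tolosa Villarreal proved that $R_G(d)$ is strongly $F$-regular, or has rational singularities in characteristic $0$, for $d\geq \pmd(G)+k(G)$, and that it is a UFD for $d\geq\pmd(G)+k(G)+1$. We give short proofs of both theorems. The first follows from a single triangular Jacobian minor. The second follows from a dimension count, which also lowers the bound to $\Delta(G)+k(G)+1$. The invariants $\pmd$, $k$ and $\Delta$ are the positive matching decomposition number, the degeneracy and the maximum degree.
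\end{abstract}

\maketitle

\section{Introduction}

Orthogonal representations of graphs go back to Lov\'asz's work on the Shannon capacity \cite{Lovasz}. The representations of a fixed graph in a fixed dimension form an algebraic variety, whose geometry was first examined by Lov\'asz, Saks and Schrijver \cite{LSS}. We are concerned with the ring defined by its equations. As in \cite{CW}, orthogonality is imposed along the edges.

\begin{defn}
Fix a field $\K$, an integer $d\geq1$ and a simple graph $G=([n],E)$. In $S=\K[y_{il}\mid i\in[n],\ l\in[d]]$, attach to an edge $e=\{i,j\}$ the quadric
\[
f_e=y_{i1}y_{j1}+\dots+y_{id}y_{jd}.
\]
The \emph{LSS ideal} and the \emph{LSS ring} of $G$ are $L_G(d)=(f_e\mid e\in E)$ and $R_G(d)=S/L_G(d)$.
\end{defn}

Herzog, Macchia, Saeedi Madani and Welker \cite{HMMW} treated the case $d=2$. Conca and Welker \cite{CW} defined the positive matching decomposition number $\pmd(G)$ and showed that $L_G(d)$ is a prime complete intersection for $d>\pmd(G)$. Kapon \cite{Kapon} proved that the variety is irreducible of the expected dimension for $d\geq\Delta(G)+k(G)$, where $\Delta(G)$ is the maximum degree and $k(G)$ the degeneracy. Tolosa Villarreal \cite{TV} then obtained bounds for strong $F$-regularity and factoriality in terms of $\pmd(G)+k(G)$. More recently, the study of complete graphs has given bounds for normality and factoriality (Casabella and Sammartano \cite{CS}) and for rational singularities (Xie \cite{Xie}). These depend only on $n$ and grow like $2n$, so they do not recover the results of \cite{TV} for sparse graphs.

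Our purpose is to give simpler proofs of the two main theorems of \cite{TV}.

\begin{thm}[Theorem \ref{ThmSFR}]\label{ThmA}
Suppose that $d\geq\pmd(G)+k(G)$. Then $R_G(d)$ is strongly $F$-regular if $\K$ has positive characteristic, and has rational singularities if $\K$ has characteristic $0$.
\end{thm}

\begin{thm}[Theorem \ref{ThmUFD}]\label{ThmB}
Suppose that $d\geq\Delta(G)+k(G)+1$. Then $R_G(d)$ is a UFD. In particular, this holds for $d\geq\pmd(G)+k(G)+1$.
\end{thm}

Theorem \ref{ThmA} is \cite[Thm.~3.2]{TV}, and the last assertion of Theorem \ref{ThmB} is \cite[Thm.~4.1]{TV}. There, both are proved by induction on $n$, using an isomorphism between a localization of $R_G(d)$ and a localized polynomial ring over the LSS ring of a smaller graph. Factoriality also requires showing that a certain determinant is a prime element. This takes a further degeneration and the primality theorem of \cite{CW}, which rests on the theory of symmetric algebras. We need none of these steps, and we assume no earlier result on LSS ideals.

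For Theorem \ref{ThmA} we keep the term order of Conca and Welker, and Tolosa Villarreal's idea of applying Glassbrenner's criterion to a determinant in the variables that the initial terms leave unused. The new observation is that the product of these determinants over \emph{all} vertices is a maximal minor of the Jacobian matrix. Inverting such a minor always gives a regular ring, so one application of the criterion is enough.

For Theorem \ref{ThmB} we use the open set on which the earlier neighbors of every vertex receive independent vectors. Choosing the vectors one at a time is an idea of \cite{LSS}. The open set, its smoothness and the estimate for its complement are due to Kapon \cite[\S3]{Kapon}, and we reprove them. The new observation is that this set has trivial class group, because it is built from vector bundles. The theorem follows as soon as the complement has codimension two.

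The same argument extends the remaining results of \cite{TV}, namely normality for forests and the class groups of stars and paths.

\begin{thm}[Theorems \ref{ThmNormal} and \ref{ThmCl}]\label{ThmC}
The ring $R_G(d)$ is normal for $d\geq\Delta(G)+k(G)$. If $G$ is a forest with $\Delta(G)\geq2$ and $d=\Delta(G)+1$, then $\Cl(R_G(d))\cong\Z^r$, where $r$ is the number of vertices of degree $\Delta(G)$.
\end{thm}

The second assertion is \cite[Conj.~1.2]{TV}, with the necessary hypothesis $\Delta(G)\geq 2$ added. It shows that Theorem \ref{ThmB} is sharp for these forests.

Section \ref{SecPrelim} fixes notation and lists the standard facts we use. Theorems \ref{ThmA} and \ref{ThmB} are proved in Sections \ref{SecSFR} and \ref{SecUFD}, which are independent of each other. Section \ref{SecNormal} contains Theorem \ref{ThmC} and is not needed for them.

\section{Notations and preliminaries}\label{SecPrelim}

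We write $R=R_G(d)$, $\Delta=\Delta(G)$ and $k=k(G)$ when the graph is clear.

\subsection{Graph theory}
The degree of a vertex $u$ is $\delta(u)$, and $G-u$ is the graph obtained by deleting $u$. The \emph{degeneracy} is the least $k$ such that every nonempty induced subgraph has a vertex of degree at most $k$. Neither $\Delta$ nor $k$ increases when a vertex is deleted. Give the label $n$ to a vertex of degree at most $k$, delete it, and repeat with the labels $n-1,\dots,1$. For this labeling, which we fix, the sets of earlier neighbors
\[
N_i=\{j<i\mid \{i,j\}\in E\}
\]
satisfy $|N_i|\leq k$ and $\sum_i|N_i|=|E|$.

The number $\pmd(G)$ is the least $m$ for which there are a partition of $E$ into matchings $E_1,\dots,E_m$ and functions $w_1,\dots,w_m\colon[n]\to\mathbb{R}$ such that every edge $\{i,j\}\in E_l$ satisfies
\begin{equation}\label{EqPmd}
w_l(i)+w_l(j)>0\qquad\text{and}\qquad w_h(i)+w_h(j)<0\quad\text{for all }h<l.
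\end{equation}
The edges at a vertex lie in different matchings, so $\Delta(G)\leq\pmd(G)$.

\subsection{Term orders}
Forms of positive degree whose initial monomials are pairwise coprime form a regular sequence \cite[Prop.~15.15]{Eisenbud}. The following lemma is due to Conca and Welker \cite{CW}. We include its proof.

\begin{lemma}\label{LemOrder}
Let $m=\pmd(G)\leq d$. There is a term order on $S$ for which the monomials $\ini(f_e)$, $e\in E$, are squarefree, pairwise coprime, and involve only variables $y_{il}$ with $l\leq m$.
\end{lemma}

\begin{proof}
For a monomial $\mu=\prod y_{il}^{a_{il}}$ put $W_h(\mu)=\sum_i a_{ih}w_h(i)$. Order monomials by comparing $(\deg\mu,W_1(\mu),\dots,W_m(\mu))$ lexicographically, and break ties with any term order. Let $e=\{i,j\}\in E_l$. By \eqref{EqPmd}, the term $y_{il}y_{jl}$ is larger than every other term $y_{ih}y_{jh}$ of $f_e$: the comparison is decided by $W_h$ if $h<l$, and by $W_l$ if $h>l$. Thus $\ini(f_e)=y_{il}y_{jl}$. These monomials are pairwise coprime because each $E_l$ is a matching.
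\end{proof}

\subsection{Algebraic background}
Sections \ref{SecUFD} and \ref{SecNormal} use the following textbook facts. In (B) and (C), $Y$ is a normal integral variety over $\K$.
\begin{enumerate}
\item[(A)] If an ideal $I\subset S$ of height $t$ has $t$ generators, then $S/I$ is Cohen--Macaulay and all associated primes of $I$ have height $t$. By Serre's criterion, $S/I$ is then normal if it is regular in codimension one \cite[\S\S2.1--2.2]{BH}.
\item[(B)] For a nonempty open set $V\subseteq Y$, the restriction $\Cl(Y)\to\Cl(V)$ is surjective. Its kernel is generated by the prime divisors contained in $Y\setminus V$ \cite[Prop.~II.6.5]{Hartshorne}.
\item[(C)] For a vector bundle $Y'\to Y$, the pullback $\Cl(Y)\to\Cl(Y')$ is surjective \cite[Prop.~1.9]{Fulton}.
\item[(D)] A normal Noetherian domain with trivial class group is a UFD \cite[Prop.~II.6.2]{Hartshorne}.
\end{enumerate}

\section{Strong $F$-regularity}\label{SecSFR}

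A Noetherian ring $T$ of characteristic $p$ is \emph{strongly $F$-regular} if, for every $a$ outside its minimal primes, the $T$-linear map $T\to F^\nu_*T$ with $1\mapsto a$ is pure for some $\nu>0$. For $F$-finite rings, pure is the same as split; see \cite{Hochster} for the general case. The property descends along a faithfully flat map $T\to T'$. Indeed, $a$ stays outside the minimal primes of $T'$, and the pure composite $T\to T'\to F^\nu_*T'$ factors through $T\to F^\nu_*T$.

We use two general criteria, as does \cite{TV}. For a power $q$ of $p$, let $\mathfrak{m}^{[q]}\subset S$ be the ideal generated by the $q$-th powers of the variables.

\begin{theorem}[Glassbrenner \cite{Glassbrenner}]\label{ThmGlass}
Let $\K$ be perfect of characteristic $p>0$, let $g_1,\dots,g_t\in S$ be a regular sequence of forms, and put $T=S/(g_1,\dots,g_t)$. Let $c\in S$ be a form lying in no minimal prime of $T$ such that $T_c$ is regular. If $c\,(g_1\cdots g_t)^{q-1}\notin\mathfrak{m}^{[q]}$ for some power $q>1$ of $p$, then $T$ is strongly $F$-regular.
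\end{theorem}

\begin{theorem}[Smith \cite{Smith}]\label{ThmSmith}
Let $T$ be a finitely generated $\Z$-algebra such that $T/pT$ is strongly $F$-regular, and hence $F$-rational, for every prime $p$. Then $T\otimes_\Z\K$ has rational singularities for every field $\K$ of characteristic $0$.
\end{theorem}

\begin{theorem}\label{ThmSFR}
Suppose that $d\geq\pmd(G)+k(G)$.
\begin{enumerate}
\item In characteristic $p>0$, the ring $R_G(d)$ is strongly $F$-regular.
\item In characteristic $0$, the ring $R_G(d)$ has rational singularities.
\end{enumerate}
\end{theorem}

\begin{proof}
The $f_e$ have integer coefficients, so (2) follows from (1) by Theorem \ref{ThmSmith}. For (1) we may assume that $E\neq\emptyset$ and, by descent, that $\K$ is algebraically closed. Put $m=\pmd(G)$.

In the Jacobian matrix of the $f_e$, select the columns of the variables
\[
y_{i,m+1},\dots,y_{i,m+|N_i|}\qquad(i\in[n]).
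\]
These variables exist because $d\geq m+k$, and there are $|E|$ of them. Let $c$ be the resulting maximal minor. By the Jacobian criterion, $R_c$ is regular.

To compute $c$, group the columns by $i$ and the rows by the larger endpoint of the edge. If $e=\{j,i\}$ with $j\in N_i$, then $f_e$ involves no variable of a vertex larger than $i$, and $\partial f_e/\partial y_{il}=y_{jl}$. The matrix is therefore block triangular, and
\[
c=\prod_{i=1}^n\det\bigl(y_{jl}\bigr)_{j\in N_i,\ m<l\leq m+|N_i|},
\]
where an empty determinant is $1$. Each block is a matrix of distinct variables. Hence $c$ is a nonzero form of degree $|E|$ in the variables $y_{jl}$ with $l>m$.

For the term order of Lemma \ref{LemOrder}, the monomials $\ini(f_e)$ and $\ini(c)$ are thus pairwise coprime. So the $f_e$ followed by $c$ form a regular sequence, and in particular $c$ lies in no minimal prime of $R$. Let $q>|E|$ be a power of $p$. Every exponent in
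\[
\ini\Bigl(c\prod_{e\in E}f_e^{\,q-1}\Bigr)=\ini(c)\prod_{e\in E}\ini(f_e)^{q-1}
\]
is less than $q$. Since $\mathfrak{m}^{[q]}$ is a monomial ideal, it does not contain $c\prod_e f_e^{\,q-1}$, and Theorem \ref{ThmGlass} applies.
\end{proof}

\section{Unique Factorization Domain}\label{SecUFD}

Let $X=X_G=\Spec R_G(d)$. Its points over the algebraic closure $\overline{\K}$ are the tuples of vectors $y_1,\dots,y_n\in\overline{\K}^{\,d}$ with $y_i\cdot y_j=0$ for $\{i,j\}\in E$. Let $U\subseteq X$ be the open subscheme where, for every $i$, the matrix $M_i=(y_{jl})_{j\in N_i,\,l\in[d]}$ has rank $|N_i|$. Apart from the assertion on the class group, the next proposition is essentially in \cite[\S3]{Kapon}.

\begin{proposition}\label{PropU}
Suppose that $s=d-\Delta-k+1$ is positive. Then:
\begin{enumerate}
\item $\dim(X\setminus U)\leq\dim X-s$;
\item $U$ is smooth and integral of dimension $nd-|E|$, and $\Cl(U)=0$;
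\item $R$ is a complete intersection domain of dimension $nd-|E|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Dimensions may be computed over $\overline{\K}$. For a vertex $u$, let $\pi_u\colon X\to X_{G-u}$ be the map that forgets $y_u$. Each fiber is a vector subspace of $\overline{\K}^{\,d}$ defined by $\delta(u)\leq\Delta$ equations. Therefore
\begin{equation}\label{EqFiber}
\dim X\geq\dim X_{G-u}+d-\Delta.
\end{equation}
For $u\in N_i$, let $Z_{iu}\subseteq X$ be the constructible set where $y_u$ is a linear combination of the $y_j$ with $j\in N_i\setminus\{u\}$. These sets cover $X\setminus U$. Each fiber of $\pi_u$ meets $Z_{iu}$ in dimension at most $k-1$, so
\[
\dim Z_{iu}\leq\dim X_{G-u}+k-1\leq\dim X-s.
\]

(2) By (1), $U$ is not empty. Let $U_i$ be the analogue of $U$ for the subgraph induced on $[i]$, with the same labeling, so that $U_0=\Spec\K$ and $U_n=U$. Let $B_i\subseteq U_{i-1}$ be the open subscheme where $M_i$ has rank $|N_i|$. It is not empty, since $U$ maps to it. By definition, $U_i$ is the subscheme of $B_i\times\A^d$ given by the equations $M_iy_i=0$. It is thus the kernel of a surjection of trivial bundles, hence a vector bundle of rank $d-|N_i|$ over $B_i$.

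So $U$ is obtained from a point by repeatedly taking nonempty open subsets and vector bundles. Both operations preserve smoothness and integrality, and by (B) and (C) they preserve the vanishing of the class group. Moreover $\dim U=\sum_i(d-|N_i|)=nd-|E|$.

(3) By (1) and (2) we have $\dim X=nd-|E|$, so $R$ is a complete intersection. By (A) and (1), every associated prime of $R$ lies in $U$. Hence $R$ embeds in the domain $\Gamma(U,\mathcal{O}_U)$.
\end{proof}

\begin{theorem}\label{ThmUFD}
If $d\geq\Delta(G)+k(G)+1$, and in particular if $d\geq\pmd(G)+k(G)+1$, then $R_G(d)$ is a UFD.
\end{theorem}

\begin{proof}
By Proposition \ref{PropU}, $X$ is an integral complete intersection, $U$ is smooth, and $X\setminus U$ has codimension at least two. So $X$ is normal by (A), and $\Cl(X)\cong\Cl(U)=0$ by (B). Now apply (D).
\end{proof}

\section{Normality and Divisor Class Group}\label{SecNormal}

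When $d=\Delta+k$, the complement of $U$ may contain divisors. We show that $X$ is still normal, and we compute its class group for forests.

\begin{theorem}\label{ThmNormal}
If $d\geq\Delta(G)+k(G)$, then $R_G(d)$ is normal.
\end{theorem}

\begin{proof}
Normality descends along faithfully flat maps, so we may assume $\K=\overline{\K}$. By (A) and Proposition \ref{PropU}, it suffices to show that $\mathcal{O}_{X,Z}$ is regular for every prime divisor $Z\subseteq X\setminus U$. Choose $i$ and $u$ such that $Z\cap Z_{iu}$ is dense in $Z$. The fibers of $\pi_u$ on this set have dimension at most $k-1$, so \eqref{EqFiber} gives
\[
\dim\overline{\pi_u(Z)}\geq\dim Z-(k-1)=\dim X-k\geq\dim X_{G-u}.
\]
By Proposition \ref{PropU} the scheme $X_{G-u}$ is integral, and so $Z$ dominates it. Thus $\mathcal{O}_{X,Z}$ is a local ring of the generic fiber of $\pi_u$. That fiber is defined by linear equations over a field, so it is regular.
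\end{proof}

\begin{theorem}\label{ThmCl}
Let $G$ be a forest with $\Delta\geq2$, and let $d=\Delta+1$. Then $\Cl(R_G(d))$ is free on the classes of the divisors $\{y_i=0\}$ with $\delta(i)=\Delta$.
\end{theorem}

\begin{proof}
Here $k=1$, so $X$ is normal. The subschemes $\{y_i=0\}\cong X_{G-i}$ are distinct. By Proposition \ref{PropU} they are integral of codimension $d-\delta(i)$, so the divisors among them are those with $\delta(i)=\Delta$.

Let $V\subseteq X$ be the open set where all $y_i$ are nonzero (compare \cite[\S3.1]{Liwski}). As in Proposition \ref{PropU}(2), it is obtained from a point in $n$ steps. Step $i$ forms a vector bundle of rank $d-|N_i|\geq2$ and removes its zero section. Hence $\Cl(V)=0$, and by (B) our divisors generate $\Cl(X)$.

A unit on a vector bundle over an integral base comes from the base. Removing a closed set of codimension at least two from a smooth variety creates no new units. Thus every unit on $V$ is constant. A relation among our generators is the divisor of a unit on $V$, so it is trivial.
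\end{proof}

\begin{remark}
The hypothesis $\Delta\geq2$ cannot be dropped. A single edge has two vertices of maximum degree, but the quadric cone $y_{11}y_{21}+y_{12}y_{22}=0$ has class group $\Z$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CS} L.~Casabella and A.~Sammartano, \emph{The variety of orthogonal frames}, arXiv:2512.25058.

\bibitem{CW} A.~Conca and V.~Welker, \emph{Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties}, Algebra Number Theory \textbf{13} (2019), 455--484.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{Glassbrenner} D.~Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996), 345--353.

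\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{HMMW} J.~Herzog, A.~Macchia, S.~Saeedi Madani and V.~Welker, \emph{On the ideal of orthogonal representations of a graph in $\mathbb{R}^2$}, Adv. in Appl. Math. \textbf{71} (2015), 146--173.

\bibitem{Hochster} M.~Hochster, \emph{Tight closure and strongly $F$-regular rings}, Res. Math. Sci. \textbf{9} (2022).

\bibitem{Kapon} G.~Kapon, \emph{Singularity properties of graph varieties}, arXiv:1905.05847.

\bibitem{Liwski} E.~Liwski, \emph{Lov\'asz--Saks--Schrijver ideals and the irreducible components of the variety of orthogonal representations of a graph}, arXiv:2512.22954.

\bibitem{Lovasz} L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\bibitem{LSS} L.~Lov\'asz, M.~Saks and A.~Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. \textbf{114/115} (1989), 439--454; correction, ibid. \textbf{313} (2000), 101--105.

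\bibitem{Smith} K.~E.~Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem{TV} E.~Tolosa Villarreal, \emph{Normality, factoriality and strong $F$-regularity of Lov\'asz--Saks--Schrijver rings}, arXiv:2405.20480.

\bibitem{Xie} Y.~Xie, \emph{Sharp FRS and singularity thresholds for off-diagonal Gram maps}, arXiv:2610.02585.

\end{thebibliography}

\end{document}
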